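\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\rP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Be}{\operatorname{Beta}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bO}{\mathbf O}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
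\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bXi}{\boldsymbol\Xi}
\newcommand{\cP}{\mathcal P}

\title{Majorization for the noncentral Fisher matrix\\ and the power of the classical MANOVA tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the exact power of the classical tests of \textit{multivariate analysis of variance} (MANOVA) changes when a fixed total noncentrality is redistributed among the population eigenvalues. Numerical work going back to the 1960s suggests that the tests of Wilks and Pillai gain from spreading the noncentrality, while Roy's test gains from concentrating it. We prove that the power functions of Wilks' and Pillai's tests are strictly Schur-concave in the noncentrality eigenvalues, for all dimensions, degrees of freedom and levels. With $p$ variables and $N$ error degrees of freedom, the power of Roy's test is strictly Schur-convex if $N>p+1$, depends only on the total if $N=p+1$, and is strictly Schur-concave if $N=p$. For the Lawley--Hotelling test with $N>p+1$, the direction of every such comparison depends on the level. On the way, we show that majorization of the noncentrality eigenvalues yields a coupling under which the eigenvalues of the noncentral Wishart matrices are majorized almost surely. The results are applied to least favorable alternatives, to canonical correlations and to the loss of power caused by uninformative variables.
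\end{abstract}

\section{Introduction}

The non-null theory of MANOVA and of canonical correlations rests on the noncentral Fisher matrix (see \cite{And,James,Mui}). In canonical form it is given by
\begin{equation}\label{model}
\bF=\bC\bS^{-1},\qquad \bC=(\bXi+\bX)(\bXi+\bX)^T,\qquad \bS=\bY\bY^T,
\end{equation}
where $\bXi$ is a nonrandom $p\times n$ matrix, and $\bX$ and $\bY$ are Gaussian noise matrices of sizes $p\times n$ and $p\times N$. Put $r=\min(p,n)$. The invariant tests of $\bXi=\mathbf 0$ are functions of the nonzero eigenvalues $l_1\ge\cdots\ge l_r$ of $\bF$. Their power depends only on the $r$ largest eigenvalues
\[
a_1\ge a_2\ge\cdots\ge a_r\ge0
\]
of the noncentrality matrix $\bXi\bXi^T$. We write $a=(a_1,\dots,a_r)$ and $\tau=a_1+\cdots+a_r$.

Much of the exact theory concerns the effect of enlarging the $a_i$. Roy and Mikhail \cite{RM} proved that the power of the largest root test increases in each $a_i$. Das Gupta, Anderson and Mudholkar \cite{DAM} did the same for a class containing the tests of Wilks and Lawley--Hotelling. Perlman and Olkin \cite{PO} showed that all tests with monotone acceptance regions are unbiased. Near the null hypothesis, however, the power of every invariant test depends to first order only on $\tau$. The choice among the tests is therefore usually discussed in terms of how a given $\tau$ is divided among the $a_i$. The tables of Pillai and Jayachandran \cite{PJ}, the expansions of Lee \cite{Lee} and the simulations of Olson \cite{Ols} led to a familiar rule: Roy's test suits concentrated alternatives, and the tests of Pillai and Wilks suit diffuse ones (see also \cite[Section 8.6]{And}).

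The exact question behind this rule is whether the power functions are Schur-convex or Schur-concave in $a$. The closest result is due to Eaton and Perlman \cite{EP}. They proved that a test whose acceptance region is convex in $(\bXi+\bX,\bS)$ has a power function that is Schur-convex in the square roots $(\sqrt{a_1},\dots,\sqrt{a_r})$, and they applied this to the tests of Roy and Lawley--Hotelling. Their theorem never compares two different alternatives with the same $\tau$, because spreading out the square roots strictly increases $\tau$. As far as we know, the question on the scale of the $a_i$ has remained open. We consider it under the following assumption, where $\prec$ denotes majorization.

\medskip\noindent
{\bf Assumption a}: The two alternatives $a$ and $a'$ satisfy $a\prec a'$ and $a\ne a'$. Thus they have the same total $\tau$, and $a'$ is the more concentrated one.
\medskip

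Our main contribution is a complete answer for the tests of Wilks, Pillai and Roy, at every level and for all $p$, $n$ and $N\ge p$. The answer agrees with the rule above, except for Roy's test when $N\le p+1$. We also show that no answer valid at all levels exists for the Lawley--Hotelling test when $N\ge p+2$.

The plan of the proof is taken from Zhang, Hou, Bai and Hu \cite{ZHBH}, who studied the spiked eigenvalues of $\bF$ one layer at a time. They first treat $\bC$. They then condition on $\bC$, of which only the spectrum matters because $\bS$ is orthogonally invariant. Finally they reach canonical correlations by conditioning on one of the two samples. They carry limits and central limit theorems through these layers, and we carry an order relation through them. To do so we insert one more layer between $\bXi$ and $\bC$, namely the random partition that indexes James' zonal expansion.

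Section 2 fixes the notation and states the known results that we use. Section 3 contains the theorems, first for $\bC$ and then for $\bF$. Section 4 gives applications, and Section 5 lists what remains open. The proofs are in Section 6.

\section{Preliminaries}

\subsection{Basic notions}

For vectors $x,x'$ with decreasing coordinates, $x\prec x'$ means that $x_1+\cdots+x_j\le x_1'+\cdots+x_j'$ for all $j$, with equality for the full sum. A symmetric function $f$ is \textit{Schur-convex} if $x\prec x'$ implies $f(x)\le f(x')$, and strictly so if the inequality is strict for $x\ne x'$. It is \textit{Schur-concave} if $-f$ is Schur-convex. A symmetric (strictly) convex function is (strictly) Schur-convex. A product $\prod_i g(x_i)$ is Schur-convex if $g$ is log-convex, and Schur-concave if $g\ge0$ is log-concave. See \cite{MOA} for these facts.

Let $\cP_k$ be the set of partitions $\kappa=(\kappa_1\ge\cdots\ge\kappa_p\ge0)$ of size $|\kappa|=k$, and let $e_i$ be the $i$-th unit vector. If $\kappa\prec\kappa'$ in $\cP_k$, then $\kappa'$ is reached from $\kappa$ within $\cP_k$ by finitely many moves
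\begin{equation}\label{move}
\kappa\longmapsto\kappa+e_i-e_j,\qquad i<j,
\end{equation}
see \cite[Section I.1]{Mac}. Inequalities between symmetric matrices refer to the positive semidefinite order, and $(c)_j=c(c+1)\cdots(c+j-1)$.

\subsection{Symbols and assumptions}

{\bf Assumption b}: The entries of $\bX$ and $\bY$ are independent real standard Gaussian variables, $N\ge p$, and $r\ge2$.
\medskip

By invariance, this covers the Gaussian linear model with an arbitrary unknown nonsingular covariance matrix. The four statistics are listed in Table \ref{tab}. For each of them, the power at the critical value $t$ is $\beta_\bullet(a;t)=\rP_a(T_\bullet>t)$. We always take $t$ in the range shown, which corresponds to all levels in $(0,1)$.

\begin{table}[h]
\centering
\caption{The four classical statistics.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccc}
\hline
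Test & Wilks & Pillai & Roy & Lawley--Hotelling\\ \hline
Statistic & $T_W=\sum\log(1+l_i)$ & $T_P=\sum\frac{l_i}{1+l_i}$ & $T_R=l_1$ & $T_L=\sum l_i$\\
Range of $t$ & $(0,\infty)$ & $(0,r)$ & $(0,\infty)$ & $(0,\infty)$\\ \hline
\end{tabular}
\end{table}

\subsection{Zonal polynomials and the law of $\bC$}

Let $C_\kappa$ be the zonal polynomials in $p$ variables, normalized by $\sum_{\kappa\in\cP_k}C_\kappa(x)=(\sum x_i)^k$, and put $\phi_\kappa=C_\kappa/C_\kappa(1,\dots,1)$. A matrix argument stands for its eigenvalues. These polynomials are homogeneous and form a basis of the symmetric polynomials. They are positive when all $x_i>0$, and $C_\kappa(x)$ is unchanged when zeros are appended to $x$. We have $C_{(2)}(x)=\{(\sum x_i)^2+2\sum x_i^2\}/3$. Moreover
\begin{equation}\label{spherical}
\phi_\kappa(\bA)=\int_{O(p)}\Delta_\kappa(\bO\bA\bO^T)\,d\bO,\qquad \Delta_\kappa(\bL\bL^T)=\prod_iL_{ii}^{2\kappa_i}
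\end{equation}
for lower triangular $\bL$, where $d\bO$ is the Haar probability measure. See \cite[Chapter 7]{Mui} and \cite[Chapter XI]{FK}.

Set
\[
\xi_i=\kappa_i+\frac{p-i}2,\qquad c_i^{\pm}(\kappa)=\prod_{j\ne i}\Big(1\pm\frac1{2(\xi_i-\xi_j)}\Big).
\]
The Pieri formula and its lowering counterpart \cite{Sta,Las} read
\begin{equation}\label{pieri}
\Big(\sum_jx_j\Big)\phi_\kappa=\sum_ic_i^+(\kappa)\,\phi_{\kappa+e_i},\qquad
\sum_j\frac{\partial\phi_\kappa}{\partial x_j}=\sum_i\xi_ic_i^-(\kappa)\,\phi_{\kappa-e_i}.
\end{equation}
Since $|\xi_i-\xi_j|\ge1/2$, every factor of $c_i^\pm$ is nonnegative. The coefficient of $\phi_{\kappa\pm e_i}$ vanishes when $\kappa\pm e_i$ is not a partition.

The generalized binomial coefficients are defined by $\phi_\lambda(1+x_1,\dots,1+x_p)=\sum_\kappa\binom\lambda\kappa\phi_\kappa(x)$. By Okounkov and Olshanski \cite{OO}, for fixed $\kappa\in\cP_k$,
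\begin{equation}\label{binom}
\binom\lambda\kappa=\frac{C_\kappa(\lambda)}{k!}+\text{a polynomial in $\lambda$ of degree less than $k$}.
\end{equation}

Suppose that $n\ge p$. Under the central Wishart law $W_p(n,\bI)$, the mean of $\phi_\kappa(\bC/2)$ is $(n/2)_\kappa=\prod_i((n-i+1)/2)_{\kappa_i}$. Let $\rP_\kappa$ be the law under which $\bC$ has density $\phi_\kappa(\bC/2)/(n/2)_\kappa$ with respect to $W_p(n,\bI)$, and $\bS\sim W_p(N,\bI)$ is independent of $\bC$. James' formula for the noncentral Wishart eigenvalues \cite{James} says that, for $\tau>0$, the spectrum of $\bC$ in \eqref{model} is generated in three steps:
\begin{equation}\label{mixture}
k\sim\operatorname{Poisson}(\tau/2),\qquad \rP(\kappa\mid k)=C_\kappa(a/\tau)\quad(\kappa\in\cP_k),\qquad \bC\sim\rP_\kappa.
\end{equation}
Given $\bC$, the law of $(l_i)$ depends only on the spectrum of $\bC$. Hence \eqref{mixture} also generates the spectrum of $\bF$.

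\subsection{A volume inequality}

For Pillai's test we need the strong (B)-theorem of Cordero-Erausquin and Rotem for rotationally invariant log-concave measures. We state it for the uniform measure on a ball.

\begin{theorem}[\cite{CR}]\label{Bthm}
Let $\mathcal B\subset\R^d$ be a Euclidean ball centered at the origin, let $\mathcal K=-\mathcal K$ be a convex body, and let $\bD$ be a diagonal matrix. Then $h\mapsto\operatorname{vol}(\mathcal B\cap e^{h\bD}\mathcal K)$ is log-concave on $\R$.
\end{theorem}

\section{Main results}

\subsection{Majorization for the matrix $\bC$}

Let $l^{\bC}$ be the decreasing vector of the $r$ nonzero eigenvalues of $\bC$.

\begin{theorem}\label{thmC}
Under Assumptions a and b, one can construct matrices $\bC$ and $\bC'$ on one probability space, with the laws given by \eqref{model} for $a$ and $a'$, such that
\[
l^{\bC}\prec l^{\bC'}\quad\text{almost surely},\qquad \rP(l^{\bC}\ne l^{\bC'})>0 .
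\]
\end{theorem}

\begin{remark}
This answers the question when the covariance matrix is known. Any test that rejects for large values of a Schur-convex (Schur-concave) function of $l^{\bC}$ has Schur-convex (Schur-concave) power. Examples are the sum of the $j$ largest eigenvalues and the product of all $r$ eigenvalues, respectively.
\end{remark}

\begin{remark}
The proof goes through a statement about random partitions, Proposition \ref{coupling}. The analogue of its part (i) for Schur functions was proved by O'Donnell and Wright \cite{OW}. The idea that deleting a random box preserves majorization is due to Bufetov and Gorin \cite{BG}, who proved it for the Young graph. We need it for zonal polynomials, and for adding a box as well.
\end{remark}

\subsection{Power of the tests based on the noncentral Fisher matrix $\bF$}

We turn to the case of unknown covariance, beginning with the two tests that gain from diffuse alternatives.

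\begin{theorem}\label{thmWP}
Under Assumptions a and b, for every critical value,
\[
\beta_W(a;t)>\beta_W(a';t)\qquad\text{and}\qquad\beta_P(a;t)>\beta_P(a';t).
\]
That is, the tests of Wilks and Pillai have strictly Schur-concave power functions.
\end{theorem}

For the largest root, the direction is decided by the error degrees of freedom.

\begin{theorem}\label{thmR}
Under Assumptions a and b, for every $t>0$, the difference $\beta_R(a';t)-\beta_R(a;t)$ is positive if $N\ge p+2$, zero if $N=p+1$, and negative if $N=p$.
\end{theorem}

\begin{remark}
If $(\sqrt{a_i})\prec(\sqrt{a_i'})$, then $a$ is weakly majorized by $a'$. So for $N\ge p+1$, Theorem \ref{thmR} and the monotonicity proved in \cite{RM} imply the result of \cite{EP} on Roy's test.
\end{remark}

\begin{theorem}\label{thmL}
Let Assumptions a and b hold with $N\ge p+2$. Then $\E_af(T_L)\le\E_{a'}f(T_L)$ for every convex $f:\R\to\R$, and the function $t\mapsto\beta_L(a';t)-\beta_L(a;t)$ takes both signs.
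\end{theorem}

\section{Applications}

\subsection{Least favorable alternatives}

Every $a$ with total $\tau$ satisfies $a^{\rm eq}(\tau)\prec a\prec a^{\rm one}(\tau)$, where $a^{\rm eq}(\tau)=(\tau/r,\dots,\tau/r)$ and $a^{\rm one}(\tau)=(\tau,0,\dots,0)$. Theorems \ref{thmWP} and \ref{thmR} therefore give the exact range of the power when only $\tau$ is specified.

\begin{corollary}\label{range}
Under Assumption b, for $\bullet\in\{W,P\}$,
\[
\beta_\bullet(a^{\rm one}(\tau);t)\le\beta_\bullet(a;t)\le\beta_\bullet(a^{\rm eq}(\tau);t).
\]
For Roy's test with $N\ge p+2$ both inequalities are reversed. Each bound is attained only at the alternative that appears in it.
\end{corollary}

A power calculation under a rank-one alternative is thus a guarantee, over all alternatives with the same $\tau$, for the tests of Wilks and Pillai. For Roy's test with $N\ge p+2$, the rank-one power, which is approximated in \cite{JN}, is the best case.

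\subsection{Sample canonical correlations}

Take $m$ independent observations of a centered nonsingular Gaussian vector split into blocks of dimensions $2\le p\le q$, with $m\ge p+q$. Let $\rho_1\ge\cdots\ge\rho_p$ and $\hat\rho_1\ge\cdots\ge\hat\rho_p$ be the population and sample canonical correlations. The tests of independence use Table \ref{tab} with $l_i=\hat\rho_i^2/(1-\hat\rho_i^2)$.

Conditionally on the observations of the second block, these $l_i$ are distributed as the eigenvalues of \eqref{model} with $n=q$, $N=m-q$ and noncentrality matrix $\bD^{1/2}\bW\bD^{1/2}$. Here $\bD=\diag(\rho_i^2/(1-\rho_i^2))$ and $\bW\sim W_p(m,\bI)$; see \cite{Con} and \cite[Section 4.1]{ZHBH}. The trace of this matrix is
\[
\Theta=\sum_{i=1}^p\frac{\rho_i^2}{1-\rho_i^2}\,\chi^2_{m,i},
\]
with independent $\chi_m^2$ variables. If $\rho_2>0$, then almost surely the matrix has rank at least two and is not a multiple of $\bI$. Applying Corollary \ref{range} conditionally, we obtain the following bounds.

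\begin{corollary}
If $\rho_2>0$, then for $\bullet\in\{W,P\}$,
\[
\E\,\beta_\bullet(a^{\rm one}(\Theta);t)<\rP(T_\bullet>t)<\E\,\beta_\bullet(a^{\rm eq}(\Theta);t).
\]
For the largest canonical correlation with $m\ge p+q+2$ both inequalities are reversed.
\end{corollary}

\subsection{The cost of uninformative variables}

Das Gupta and Perlman \cite{DP} showed that the power of Wilks' test decreases with $p$ and with $n$ when the noncentrality matrix has rank one. The representation used for Theorem \ref{thmWP} removes the restriction on the rank.

\begin{theorem}\label{thmDim}
Let Assumption b hold and $\tau>0$. Keep $N$, the level and the nonzero $a_i$ fixed. Then the power of Wilks' test strictly decreases when $n$ is replaced by $n+1$, and also when $p$ is replaced by $p+1\le N$.
\end{theorem}

\section{Conclusion and discussion}

At a fixed total noncentrality, concentrating the alternative always lowers the power of the tests of Wilks and Pillai. It raises the power of Roy's test exactly when $N\ge p+2$. These are finite-sample statements, and they hold at every level.

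\textit{Remaining questions.} Theorem \ref{thmL} does not cover $N\in\{p,p+1\}$, where $T_L$ has infinite mean, and it does not locate the levels at which the comparison changes direction. For canonical correlations we obtained bounds, but not a majorization theorem in the $\rho_i$ themselves.

\section{Appendix}

Throughout the proofs of the theorems in Section 3 we may assume $n\ge p$, so that $r=p$. Indeed, let $n<p$ and $\bZ=\bXi+\bX$. The nonzero eigenvalues of $\bC$ are those of $\bZ^T\bZ$. Given $\bZ$, the matrix $(\bZ^T\bS^{-1}\bZ)^{-1}$ has the law $W_n(N-p+n,(\bZ^T\bZ)^{-1})$ by \cite[Theorem 3.2.11]{Mui}. So the law of $(l_i)$ is unchanged when $(p,n,N)$ is replaced by $(n,p,N-p+n)$. This substitution preserves $a$, $N-p$ and $N+n$. For a partition $\kappa$ we put
\begin{equation}\label{alpha}
\alpha_i=\kappa_i+\frac{n-i+1}2,\qquad i=1,\dots,p.
\end{equation}

\subsection{Proof of Theorem \ref{thmC}}

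Let $\Sigma$ be the set of decreasing probability vectors in $\R^p$, and let $\sigma=l^{\bC}/\tr\bC\in\Sigma$. Under $W_p(n,\bI)$, the trace is $\chi^2_{pn}$ and is independent of $\sigma$. By homogeneity of $\phi_\kappa$, under $\rP_\kappa$ the trace is $\chi^2_{pn+2|\kappa|}$ and is still independent of $\sigma$. The law $\pi_\kappa$ of $\sigma$ under $\rP_\kappa$ satisfies
\begin{equation}\label{pi}
\frac{d\pi_\kappa}{d\pi_\emptyset}=\frac{\phi_\kappa}{m_\kappa},\qquad m_\kappa=\frac{(n/2)_\kappa}{(pn/2)_{|\kappa|}}.
\end{equation}
We call two laws \textit{ordered} if they have a coupling in which the first variable is almost surely majorized by the second. On a compact set this property passes to weak limits, because the relation $\prec$ is closed.

\begin{prop}\label{coupling}
(i) If $x\prec x'$ in $\Sigma$, then the laws $(C_\kappa(x))_{\kappa\in\cP_k}$ and $(C_\kappa(x'))_{\kappa\in\cP_k}$ are ordered for every $k$.

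(ii) If $\kappa\prec\kappa'$ in $\cP_k$, then $\pi_\kappa$ and $\pi_{\kappa'}$ are ordered.
\end{prop}

We prove the proposition below. Granting it, run \eqref{mixture} for $a$ and $a'$ with the same $k$. Couple the partitions by (i), couple the normalized spectra by (ii), and use the same trace. This gives $l^{\bC}\prec l^{\bC'}$, and the matrices can then be drawn from their conditional laws given the spectra. Finally,
\[
\E\tr\bC^2=\sum a_i^2+2(n+p+1)\tau+np(n+p+1)
\]
is strictly Schur-convex in $a$. Hence the two spectra differ with positive probability. \qed

\subsubsection{Two monotone chains on partitions}

The \textit{down chain} moves from $\kappa$ to $\kappa-e_i$ with probability $q_i^-(\kappa)$, and the \textit{up chain} moves from $\kappa$ to $\kappa+e_i$ with probability $q_i^+(\kappa)$, where
\[
q_i^-(\kappa)=\frac{\xi_ic_i^-(\kappa)}{|\kappa|},\qquad
q_i^+(\kappa)=c_i^+(\kappa)\frac{m_{\kappa+e_i}}{m_\kappa}=\frac{\alpha_ic_i^+(\kappa)}{|\kappa|+pn/2}.
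\]
The $q_i^-$ sum to one by the second formula of \eqref{pieri} at $x=(1,\dots,1)$ and Euler's identity. The $q_i^+$ sum to one by the first formula, integrated against $\pi_\emptyset$.

\begin{lemma}\label{chains}
For either chain, the one-step laws started from $\kappa\prec\kappa'$ are ordered.
\end{lemma}

\begin{proof}
Call an index $s<p$ \textit{tight} if $\sum_{i\le s}\kappa_i=\sum_{i\le s}\kappa_i'$. We claim that for every tight $s$,
\begin{equation}\label{tight}
\sum_{i\le s}q_i^-(\kappa')\le\sum_{i\le s}q_i^-(\kappa),\qquad
\sum_{i\le s}q_i^+(\kappa')\ge\sum_{i\le s}q_i^+(\kappa).
\end{equation}
Tightness gives $\kappa_s\ge\kappa_s'\ge\kappa_{s+1}'$, so $\kappa''=(\kappa_1,\dots,\kappa_s,\kappa'_{s+1},\dots,\kappa'_p)$ is a partition of the same size. On $[1/2,\infty)$, the function $1-1/(2z)$ is nonnegative and log-concave, and $1+1/(2z)$ is log-convex.

Pass first from $\kappa$ to $\kappa''$. The vector $(\xi_j)_{j\le s}$ stays fixed, and $(\xi_j)_{j>s}$ goes up in the majorization order. For $i\le s$, the probability $q_i^\pm$ is a fixed nonnegative number times
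\[
\prod_{j>s}\Big(1\pm\frac1{2(\xi_i-\xi_j)}\Big).
\]
So $\sum_{i\le s}q_i^-$ does not increase and $\sum_{i\le s}q_i^+$ does not decrease.

Pass next from $\kappa''$ to $\kappa'$. Now $(\xi_j)_{j>s}$ stays fixed and $(\xi_j)_{j\le s}$ goes up. For $i>s$, the probability $q_i^\pm$ is a fixed nonnegative number times
\[
\prod_{j\le s}\Big(1\mp\frac1{2(\xi_j-\xi_i)}\Big).
\]
So $\sum_{i>s}q_i^-$ does not decrease and $\sum_{i>s}q_i^+$ does not increase. As the probabilities sum to one, \eqref{tight} follows.

Choose the rows to be changed in $\kappa$ and $\kappa'$ by applying the two quantile functions to the same uniform variable. At a tight $s$, \eqref{tight} shows that the inequality between the $s$-th partial sums survives the step. At any other $s<p$, the partial sums differ by at least one, and the step changes their difference by at most one.
\end{proof}

\subsubsection{Proof of Proposition \ref{coupling}}

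The two limits used here are finite-dimensional cases of the boundary theory in \cite{KOO}; we derive them from \eqref{binom}.

(i) Let $K(\lambda,\kappa)$ be the probability that the down chain started at $\lambda\in\cP_L$ visits $\kappa\in\cP_k$. Iterating \eqref{pieri} gives
\[
\Big(\sum_j\partial_j\Big)^{L-k}\phi_\lambda=\frac{L!}{k!}\sum_{\kappa\in\cP_k}K(\lambda,\kappa)\phi_\kappa .
\]
By Taylor's formula and \eqref{binom}, for fixed $\kappa$ and uniformly in $\lambda\in\cP_L$,
\begin{equation}\label{Klimit}
K(\lambda,\kappa)=\binom\lambda\kappa\Big/\binom Lk=C_\kappa(\lambda/L)+O(1/L).
\end{equation}
If $x\prec x'$ are rational, start the chain at $Lx$ and $Lx'$, apply Lemma \ref{chains} at each step, and let $L\to\infty$ along multiples of a common denominator. In general, $x$ is a convex combination of permutations of $x'$. Approximating $x'$ and the weights by rational ones proves (i).

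(ii) The Markov property and \eqref{Klimit} give
\[
\sum_{\lambda\in\cP_L}C_\lambda(x)K(\lambda,\mu)=C_\mu(x),\qquad |\mu|\le L,
\]
first for rational $x\in\Sigma$ and then for all $x\in\Sigma$. Thus, if $\lambda$ has the law $(C_\lambda(x))_{\lambda\in\cP_L}$, then $\E\,C_\mu(\lambda/L)\to C_\mu(x)$ for every $\mu$. Symmetric polynomials are dense in the continuous functions on $\Sigma$, so $\lambda/L\to x$ in probability.

For $x\in\Sigma$ with positive coordinates, consider the \textit{$x$-chain}, which moves from $\lambda$ to $\lambda+e_i$ with probability $c_i^+(\lambda)\phi_{\lambda+e_i}(x)/\phi_\lambda(x)$. Expanding $(\sum x_j)^L$ by \eqref{pieri} shows that, started at $\emptyset$, it has the law $(C_\lambda(x))$ at size $L$. Starting it at $\kappa$ amounts to conditioning on an event of fixed positive probability. So $\lambda/|\lambda|\to x$ in probability from every starting point.

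Now draw $x$ from $\pi_\kappa$ and run the $x$-chain from $\kappa$. Given $x$, a path ending at $\lambda$ has probability $\phi_\lambda(x)/\phi_\kappa(x)$ times the product of the coefficients $c^+$ along it. By \eqref{pi}, averaging over $x$ replaces the ratio by $m_\lambda/m_\kappa$. The averaged process is therefore the up chain. It follows that, for the up chain started at $\kappa$, the law of $\lambda/|\lambda|$ converges to $\pi_\kappa$. Lemma \ref{chains} now gives (ii). \qed

\subsection{Proof of Theorem \ref{thmWP}}

We shall show that if $\kappa'$ is obtained from $\kappa$ by one move \eqref{move}, then
\begin{equation}\label{goal}
\rP_\kappa(T_\bullet>t)>\rP_{\kappa'}(T_\bullet>t),\qquad\bullet\in\{W,P\}.
\end{equation}
The same then holds for all distinct $\kappa\prec\kappa'$. Couple the partitions in \eqref{mixture} by Proposition \ref{coupling}(i). They differ with positive probability, because $C_{(2)}(a/\tau)<C_{(2)}(a'/\tau)$. Hence \eqref{goal} implies the theorem.

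\subsubsection{A product representation}

Write $\bA\circ\bB=\bA^{1/2}\bB\bA^{1/2}$. Call a random matrix \textit{invariant} if its law is unchanged by orthogonal conjugation. Such a law is determined by the law of the spectrum. On independent invariant positive definite matrices, $\circ$ preserves invariance and is commutative in law, since $\bA\bB$ and $\bB\bA$ have the same spectrum. It is also associative in law, since $(\bA\circ\bB)^{1/2}=\bA^{1/2}\bB^{1/2}\bO$ for an orthogonal $\bO$, which the third factor absorbs.

Put $\nu=N/2$. The next lemma is a version of the classical step-down decomposition.

\begin{lemma}\label{product}
Let $z_1,\dots,z_p$ be independent rotationally invariant vectors in $\R^N$ with $|z_j|^2\sim\Be(\nu,\alpha_j)$. Define $\bB_0=\bI_N$ and $\bB_j=\bB_{j-1}\circ(\bI-z_jz_j^T)$. Under $\rP_\kappa$, the numbers $l_i/(1+l_i)$, together with $N-p$ ones, are distributed as the eigenvalues of $\bB_p$.
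\end{lemma}

\begin{proof}
Only the spectrum of $\bC$ matters. By \eqref{spherical} and Bartlett's decomposition, we may therefore replace $\bC$ by $\bL\bL^T$, where $\bL$ is lower triangular with independent entries, $L_{jj}^2\sim\chi^2_{2\alpha_j}$, and $L_{ji}\sim N(0,1)$ for $i<j$.

Let $b_j^T$ and $Y_j^T$ be the rows of $\bL^{-1}\bY$ and $\bY$, and put $\bA_j=\bI+\sum_{i\le j}b_ib_i^T$. The eigenvalues of $\bA_p$ are the numbers $1+1/l_i$ and $N-p$ ones. We have
\[
L_{jj}b_j=Y_j-\sum_{i<j}L_{ji}b_i=\bA_{j-1}^{1/2}g_j,
\]
where $g_j$ is standard Gaussian and is independent of $L_{jj}$ and of the earlier rows of $\bL$ and $\bY$. Hence $\bA_j=\bA_{j-1}\circ(\bI+g_jg_j^T/L_{jj}^2)$. Take $\bB_j=\bA_j^{-1}$ and $z_j=g_j/(L_{jj}^2+|g_j|^2)^{1/2}$.
\end{proof}

\subsubsection{Proof of \eqref{goal} for Wilks' statistic}

We have $\bI-\bB_p=\sum_jv_jv_j^T$ with $v_j=\bB_{j-1}^{1/2}z_j$. So $e^{-T_W}$ is distributed as the Gram determinant of $v_1,\dots,v_p$. By induction, $v_j-z_j$ lies in the span of $z_1,\dots,z_{j-1}$. The determinant thus equals $\prod_j|z_j|^2$ times the Gram determinant of the directions $z_j/|z_j|$. The latter is independent of the lengths, and its law does not involve $\kappa$.

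A $\Be(\nu,\alpha+1)$ variable is the product of independent $\Be(\nu,\alpha)$ and $\Be(\nu+\alpha,1)$ variables. Hence, under $\rP_\kappa$,
\begin{equation}\label{wilks}
T_W\overset{d}{=}T_0+D_\kappa,\qquad D_\kappa=\sum_{i}\sum_{s=0}^{\kappa_i-1}\frac{E_{is}}{(N+n-i+1)/2+s},
\end{equation}
where $T_0$ has the null law of $T_W$, the $E_{is}$ are standard exponential, and all these variables are independent. This is the probabilistic form of Constantine's moment formula \cite{Con}.

The move \eqref{move} replaces one exponential variable of rate $\nu+\alpha_j-1$ by one of the strictly larger rate $\nu+\alpha_i$. The sum of the other terms is below $t$ with positive probability, so \eqref{goal} follows. \qed

\subsubsection{Proof of \eqref{goal} for Pillai's statistic}

The move \eqref{move} changes only two factors in Lemma \ref{product}. The comparison that we need for these two is the following, and its proof is postponed to Section \ref{sectwo}.

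\begin{lemma}\label{two}
Let $\mathbf 0<\bM\le\bI_N$ be nonrandom, with at least two eigenvalues equal to one. Under $\rP_{u,v}$, let $z_1,z_2\in\R^N$ be independent and rotationally invariant, with $|z_1|^2\sim\Be(\nu,u)$ and $|z_2|^2\sim\Be(\nu,v)$. Put
\[
\bW=\bI-(\bI-z_1z_1^T)\circ(\bI-z_2z_2^T),\qquad Q=\tr(\bM\bW)\in(0,2).
\]
If $u\ge v\ge3/2$, then $\rP_{u+1,v-1}(Q>s)>\rP_{u,v}(Q>s)$ for all $s\in(0,2)$.
\end{lemma}

For the move \eqref{move} we have $\kappa_j\ge1$, so $\alpha_i>\alpha_j\ge3/2$ by \eqref{alpha}. By commutativity and associativity we can place the factors $i$ and $j$ last. Then $\bB_p$ has the law of $\bM\circ(\bI-\bW)$, where $\bM$ is the product of the other $p-2$ factors and is independent of $\bW$. The parameters of $\bW$ are $(\alpha_i,\alpha_j)$ under $\rP_\kappa$ and $(\alpha_i+1,\alpha_j-1)$ under $\rP_{\kappa'}$, while the law of $\bM$ is the same under both. The matrix $\bI-\bM\ge\mathbf 0$ has rank at most $p-2\le N-2$, so Lemma \ref{two} applies given $\bM$.

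In this representation $T_P=\tr\bM-Q-(N-p)$. Since the law of $T_P$ has no atoms,
\[
\rP(T_P>t)=1-\rP(Q>s_{\bM}),\qquad s_{\bM}=\tr\bM-(N-p)-t.
\]
When $s_{\bM}\notin(0,2)$, the two conditional probabilities given $\bM$ agree. It remains to check that $s_{\bM}\in(0,2)$ with positive probability. The trace of $\bM$ is a continuous function of $p-2$ independent vectors, each with the closed unit ball as support. It equals $N$ when they vanish and $N-p+2$ when they are orthonormal. So the support of $s_{\bM}$ contains $[2-t,p-t]$, which meets $(0,2)$ because $0<t<p$. \qed

\subsubsection{Proof of Lemma \ref{two}}\label{sectwo}

\textit{Step 1: the spectrum of $\bW$.}
For $\omega>1/2$ and $u,v\ge0$, take independent variables $w_1\sim\Be(\omega,u)$, $w_2\sim\Be(\omega,v)$ and $c\in(-1,1)$, where $c$ has density proportional to $(1-c^2)^{\omega-3/2}$. Here $\Be(\omega,0)$ is the point mass at one. Define
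\[
\bV=\begin{pmatrix}w_1&c\sqrt{(1-w_1)w_1w_2}\\ c\sqrt{(1-w_1)w_1w_2}&w_2(1-c^2w_1)\end{pmatrix},
\]
and denote this model by $\mathcal M(\omega;u,v)$. The eigenvalues $1\ge y_1\ge y_2>0$ of $\bV$ satisfy
\begin{equation}\label{dt}
\delta:=y_1y_2=w_1w_2(1-c^2),\qquad \theta:=y_1+y_2=w_1+w_2-c^2w_1w_2.
\end{equation}
They are symmetric in $(w_1,w_2)$. Since $y_1\ge V_{11}$, it follows that $y_1\ge\max(w_1,w_2)$.

We have $\bW=z_1z_1^T+\tilde z_2\tilde z_2^T$ with $\tilde z_2=(\bI-z_1z_1^T)^{1/2}z_2$. The Gram matrix of $z_1,\tilde z_2$ has determinant and trace given by \eqref{dt}, with $w_i=|z_i|^2$ and $c$ the cosine of the angle between $z_1$ and $z_2$. So the nonzero eigenvalues of the invariant matrix $\bW$ are distributed as $(y_1,y_2)$ in $\mathcal M(\nu;u,v)$.

For a positive definite $2\times2$ matrix $\bA$, put $G_{u,v}(\bA)=A_{11}^{u-3/2}(\det\bA/A_{11})^{v-1}$. Note that $\det(\bI-\bV)=(1-w_1)(1-w_2)$, and that the Jacobian of $(w_1,w_2,c)\mapsto\bV$ is $\sqrt{(1-w_1)w_1w_2}$. Hence, for $u,v>0$, the density of $\bV$ in $\mathcal M(\omega;u,v)$ is proportional to
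\begin{equation}\label{Vdensity}
G_{u,v}(\bI-\bV)(\det\bV)^{\omega-3/2},\qquad\mathbf 0<\bV<\bI.
\end{equation}

\textit{Step 2: extracting a uniform factor.}
Let $\bZ_0=(\zeta_1,\zeta_2)$ be uniform on the convex body $\mathcal K_0=\{\bZ\in\R^{N\times2}:\bZ^T\bZ\le\bI\}$. For $u,v>3/2$, let $\bV$ follow $\mathcal M(\nu+\frac32;u-\frac32,v-\frac32)$ independently of $\bZ_0$, and put $\bZ=\bZ_0\bV^{1/2}$. Given $\bV$, the matrix $\bZ$ is uniform on $\{\bZ^T\bZ\le\bV\}$, whose volume is proportional to $(\det\bV)^\nu$. This cancels the determinant in \eqref{Vdensity}. Writing $\bA=\bI-\bZ^T\bZ$, we find that the density of $\bZ$ is proportional to
\[
\int_{\mathbf 0<\bA_0<\bA}G_{u-3/2,v-3/2}(\bA_0)\,d\bA_0=\text{const}\cdot G_{u,v}(\bA).
\]
To see the equality, write $\bA=\bL\bL^T$ with $\bL$ lower triangular and substitute $\bA_0=\bL\bA_1\bL^T$. The Jacobian is $(\det\bA)^{3/2}$, and $G(\bL\bA_1\bL^T)=G(\bA)G(\bA_1)$.

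Consequently $\bZ^T\bZ$ has the density \eqref{Vdensity} with $\omega=\nu$, and the invariant matrix $\bZ\bZ^T$ has the law of $\bW$. Fix a polynomial $f$ that is nondecreasing on $[0,2]$, and define
\[
\psi(y_1,y_2)=\E f\big(y_1\zeta_1^T\bM\zeta_1+y_2\zeta_2^T\bM\zeta_2\big).
\]
The law of $\bZ_0$ is unchanged by right multiplication by an orthogonal matrix. So $\psi$ is a symmetric polynomial, say $\psi=H(\delta,\theta)$, and
\begin{equation}\label{smooth}
\E_{u,v}f(Q)=\E_{\mathcal M(\nu+3/2;\,u-3/2,\,v-3/2)}\,\psi(y_1,y_2),\qquad u,v>3/2.
\end{equation}

\textit{Step 3: two properties of $\psi$.}
We claim that for $1\ge y_1\ge y_2\ge0$,
\begin{equation}\label{signs}
J:=y_2\,\partial_{y_2}\psi\ge0,\qquad \partial_\theta H\ge0.
\end{equation}
The first inequality holds because $f$ is nondecreasing. For the second, fix $b,s>0$ and take $(y_1,y_2)=(be^{2h},be^{-2h})$. The probability that $\sum_iy_i\zeta_i^T\bM\zeta_i\le s$ is a constant multiple of
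\[
\operatorname{vol}\Big(\{\bZ:\tr\bZ^T\bZ\le s/b\}\cap\bM^{1/2}\mathcal K_0\diag(e^h,e^{-h})\Big).
\]
By Theorem \ref{Bthm} in $\R^{2N}$, this is log-concave in $h$. It is also even in $h$, so it is nonincreasing for $h\ge0$. Thus $\psi(be^{2h},be^{-2h})$ is nondecreasing in $h\ge0$ as long as $y_1\le1$. This means that
\[
(y_1-y_2)\,\partial_\theta H=y_1\partial_{y_1}\psi-y_2\partial_{y_2}\psi\ge0,
\]
and \eqref{signs} follows, by continuity on the boundary.

\textit{Step 4: a difference formula.}
The moments of $\Be(\omega,u)$ are $(\omega)_j/(\omega+u)_j$. Checking on monomials, we get for every polynomial $g$
\[
\E_{\Be(\omega,u)}g(w)-\E_{\Be(\omega,u+1)}g(w)=\frac{\E_{\Be(\omega,u+1)}[wg'(w)]}{\omega+u}.
\]
Regard $\psi$ as a polynomial in $(w_1,w_2,c)$ through \eqref{dt}, and put $\Gamma_i=w_i\partial_{w_i}\psi$. Use \eqref{smooth} to compare each of $(u+1,v-1)$ and $(u,v)$ with $(u+1,v)$. For $u>3/2$ and $v>5/2$ this gives
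\begin{equation}\label{difference}
\E_{u+1,v-1}f(Q)-\E_{u,v}f(Q)=\frac{\E^*\Gamma_2}{\nu+v-1}-\frac{\E^*\Gamma_1}{\nu+u},
\end{equation}
where $\E^*$ refers to $\mathcal M(\nu+\frac32;u-\frac12,v-\frac32)$.

The identity extends to all $u,v\ge3/2$. Indeed, the conditional mean of $f(Q)$ given the spectrum of $\bW$ is a symmetric polynomial in the two nonzero eigenvalues. By Step 1, the left side is therefore a fixed linear combination of products of beta moments, and so is the right side. The moment formula remains valid for $\Be(\omega,0)$. So both sides are rational functions of $(u,v)$ on $[3/2,\infty)^2$, and they agree on an open set.

\textit{Step 5: the sign.}
From \eqref{dt} and $J=\delta\,\partial_\delta H+y_2\,\partial_\theta H$ we obtain
\[
\Gamma_1=J+(y_1-w_2)\,\partial_\theta H,\qquad \Gamma_2=J+(y_1-w_1)\,\partial_\theta H.
\]
In particular $\Gamma_2\ge J$. With $\varepsilon=(\nu+v-1)^{-1}-(\nu+u)^{-1}>0$, the right side of \eqref{difference} equals
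\[
\varepsilon\,\E^*\Gamma_2+\frac{\E^*[(w_2-w_1)\,\partial_\theta H]}{\nu+u}.
\]
The last expectation is nonnegative. If $v=3/2$, this holds because $w_2=1$. If $v>3/2$, the density of $(w_1,w_2)$ is a symmetric function times $(1-w_1)^{u+1-v}$, and $\partial_\theta H\ge0$ is symmetric in $(w_1,w_2)$. Exchanging $w_1$ and $w_2$ reduces the claim to
\[
(w_2-w_1)\big\{(1-w_1)^{u+1-v}-(1-w_2)^{u+1-v}\big\}\ge0,
\]
which is clear. We conclude that
\begin{equation}\label{lower}
\int_0^2f'(s)\big\{\rP_{u+1,v-1}(Q>s)-\rP_{u,v}(Q>s)\big\}\,ds\ge\varepsilon\,\E^*J .
\end{equation}

\textit{Step 6: strictness.}
Write $\bZ_0=R\,(\hat\zeta_1,\hat\zeta_2)$, where $R$ is the operator norm of $\bZ_0$. Then $R^2$ has density $Nx^{N-1}$ on $(0,1)$ and is independent of $(\hat\zeta_1,\hat\zeta_2)$. Let $(y_1,y_2)$ be distributed as under $\E^*$, independently of $\bZ_0$. Put $\hat Q_i=y_i\hat\zeta_i^T\bM\hat\zeta_i>0$ and $\hat Q=\hat Q_1+\hat Q_2\le2$. Integrating over $R$ gives
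\[
\E^*J=\E\big[f'(R^2\hat Q)R^2\hat Q_2\big]=\int_0^2f'(s)\,\eta(s)\,ds,\qquad
\eta(s)=Ns^N\,\E\big[\hat Q_2\hat Q^{-N-1};\ \hat Q>s\big].
\]
In \eqref{lower}, $f'$ is an arbitrary polynomial that is nonnegative on $[0,2]$. Hence the difference of the tails is at least $\varepsilon\eta(s)$ for almost every $s$. Both functions are right-continuous, so this holds for every $s\in(0,2)$.

Finally, $\hat Q$ is arbitrarily close to $2$ with positive probability. This happens when $w_1,w_2$ are near $1$, $c$ is near $0$, and $(\hat\zeta_1,\hat\zeta_2)$ is near an orthonormal pair of vectors fixed by $\bM$. So $\eta>0$ on $(0,2)$. This proves Lemma \ref{two}, and with it Theorem \ref{thmWP}. \qed

\subsection{Proof of Theorem \ref{thmR}}

Condition on $\bC$. The test accepts when $\bS\ge\bC/t$. Put $\gamma=(N-p-1)/2$. Translating the Wishart density gives
\begin{equation}\label{roy}
\rP(l_1\le t\mid\bC)=\text{const}\cdot e^{-\tr\bC/(2t)}g(\bC/t),\qquad g(\bA)=\int_{\bS\ge\mathbf 0}\det(\bS+\bA)^\gamma e^{-\tr\bS/2}\,d\bS.
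\end{equation}
The function $g$ is continuous on positive definite matrices and depends only on the spectrum. If $N=p+1$, it is constant. If $N=p$, then $\gamma=-1/2$, and $g$ is strictly convex because $\log\det$ is strictly concave.

If $N\ge p+2$, we claim that $g$ is strictly log-concave. Let $\bA_0\ne\bA_1$ be positive definite, with midpoint $\bA_{1/2}$, and let $f_0,f_1,f_{1/2}$ be the corresponding integrands in \eqref{roy}. For $\bS\ge\mathbf 0$ define
\[
f^*(\bS)=\max\big\{\sqrt{f_0(\bS_0)f_1(\bS_1)}:\ \bS_0,\bS_1\ge\mathbf 0,\ \bS_0+\bS_1=2\bS\big\}.
\]
Since $\gamma>0$, we have $f^*\le f_{1/2}$, with equality only if a maximizing pair satisfies $\bS_0+\bA_0=\bS_1+\bA_1$. This is impossible when $2\|\bS\|<\|\bA_0-\bA_1\|$. The Pr\'ekopa--Leindler inequality now gives $g(\bA_{1/2})>\int f^*\ge\sqrt{g(\bA_0)g(\bA_1)}$, which proves the claim.

Restricting $g$ to diagonal matrices, we see that the probability in \eqref{roy} is strictly Schur-concave in $l^{\bC}$ for $N\ge p+2$, a function of $\tr\bC$ for $N=p+1$, and strictly Schur-convex for $N=p$. Taking expectations under the coupling of Theorem \ref{thmC} completes the proof. \qed

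\subsection{Proof of Theorem \ref{thmL}}

For convex $f$, the function $\bC\mapsto\E[f(\tr\bC\bS^{-1})\mid\bC]$ is convex and depends only on the spectrum. It is therefore Schur-convex in $l^{\bC}$, and Theorem \ref{thmC} gives the first assertion.

For $f(x)=e^{-x}$ this function is strictly convex, so the laws of $T_L$ under $a$ and $a'$ differ. On the other hand, both have the finite mean $(np+\tau)/(N-p-1)$. The difference of their tails is thus continuous, not identically zero, and has integral zero over $(0,\infty)$. Hence it takes both signs. \qed

\subsection{Proof of Theorem \ref{thmDim}}

By \eqref{mixture} and \eqref{wilks}, $T_W$ is distributed as $T_0+D$, where $D\ge0$ is independent of $T_0$. The law of $D$ depends only on $N+n$ and the nonzero $a_i$, and it decreases stochastically as $N+n$ grows. This remains true for $n<p$, because the substitution at the start of this section preserves $N+n$.

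By \cite[Section 8.4]{And}, $T_0$ is a sum of independent variables $-\log\Be((N-j+1)/2,n/2)$, $j=1,\dots,p$. Since $n\ge2$, each of them has a log-concave density. So the density $f_0$ of $T_0$ is log-concave, and it is positive on $(0,\infty)$. The likelihood ratio of $T_W$,
\[
\Lambda(x)=\E f_0(x-D)/f_0(x),\qquad x>0,
\]
is therefore nondecreasing. Moreover $\Lambda(x)>\rP(D=0)=\Lambda(0+)$ for all $x>0$, so $\Lambda$ is not constant on any interval $(0,t')$. By the Neyman--Pearson lemma, Wilks' test is most powerful among the randomized tests of its level that are based on $T_W$.

Increasing $p$ or $n$ by one replaces $T_0$ by $T_0+U$, where $U$ is independent of $T_0$ and has a positive density on $(0,\infty)$. For $p$ this is one more summand, and for $n$ it follows from the product rule for beta variables. If $t'$ is the new critical value, the new power is at most $\rP(T_0+D+U>t')$. In the original model, this is the power of the randomized test that rejects with probability $\rP(U>t'-x)$ when $T_W=x$, and that test has the prescribed level. It randomizes on all of $(0,t')$, where $\Lambda$ is not constant. So it is strictly less powerful than the original Wilks test. \qed

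\end{document}
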